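# The critical line and triple point of the spherical SK model under the optimal condition on the disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnstone, Klochkov, Onatski and Pavlyshyn found the free energy fluctuations of the spherical Sherrington–Kirkpatrick model in the critical temperature window. They assumed that the disorder has all moments and matches three Gaussian moments, and at the triple point that it is Gaussian. We prove both limit laws for centred, unit-variance disorder under the single condition $s^4\,\mathbb P(|x|>s)\to0$, with a new term in the centring. For i.i.d. disorder this condition is also necessary. When $s^4\,\mathbb P(|x|>s)$ has a finite positive limit, we find a different limit law.

## 1. Results

### Setting

Let $\alpha=2$ in the real case and $\alpha=1$ in the complex case. For a self-adjoint $N\times N$ matrix $M$, with eigenvalues $\lambda_1\ge\dots\ge\lambda_N$, put
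$$\Phi(M)=\frac\alpha2\log\int_{\|u\|=1}\exp\Big(\frac{N\beta}{\alpha}u^*Mu\Big)\,du,$$
where $du$ is the uniform probability measure. This is $NF_{\alpha,N}$ in the notation of [JKOP]. We write $L=\log N$, and "whp" means with probability tending to one.

A *Wigner matrix* is a self-adjoint $W=(x_{ij}/\sqrt N)$ with independent centred entries on and above the diagonal, such that:

- for $i<j$, $\mathbb E|x_{ij}|^2=1$, and in the complex case $\mathbb Ex_{ij}^2=0$;
- the variables $x_{ii}^2$ are uniformly integrable.

The laws may depend on $i,j,N$. We write $H$ for the GOE or GUE with this normalization.

We study $M=W+Jww^*$, where $w$ is any deterministic unit vector. Unless stated otherwise,
$$\beta=1+bN^{-1/3}\sqrt L\quad(b\in\mathbb R\text{ fixed}),\qquad J=J_N\ge0,\qquad N^{1/3}(1-J)\to\omega\in(-\infty,\infty].\tag{1}$$
Let $F(\beta)=\beta^2/4$ for $\beta\le1$, and $F(\beta)=\beta-\frac12\log\beta-\frac34$ for $\beta\ge1$. Put
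$$a_N=NF(\beta)-\frac L{12}-\frac12\log\max\{1-J,N^{-1/3}\},\qquad s_N=\sqrt{\alpha L/12}.$$
Let $\xi_\omega$ have the Bloemendal–Virág law $\mathrm{BV}_{2/\alpha}(\omega)$ of [BV], so that $\xi_\infty$ has the Tracy–Widom law $\mathrm{TW}_{2/\alpha}$. Let $\mathcal N$ be an independent standard normal variable, and let $b_+=\max(b,0)$.

### Previous results

Baik and Lee [BL] predicted the window in (1). For the GOE with $J=0$, Landon [La] proved a Gaussian limit for $b\le0$ and a Tracy–Widom limit for $b\to\infty$. The strongest result for the spherical model is that of [JKOP]:
$$\frac{\Phi(M)-a_N}{s_N}\Rightarrow\mathcal N+\sqrt{3/\alpha}\;b_+\xi_\omega.\tag{2}$$
It is proved there in two cases:

- $J<1$ is fixed, and the entries have all moments bounded and match three Gaussian moments off the diagonal;
- $J=1-\omega N^{-1/3}$ (the triple point), and $W=H$.

For Ising spins and $J=0$, (2) was recently proved by Du and Huang [DH] for $b=0$, and by Cheng, Liu, Shao and Xu [CLSX] for $b\ne0$. Their non-Gaussian versions assume vanishing third moments and finite fourth moments.

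### New results

Our hypothesis is the tail condition that Lee and Yin [LY] showed to characterize Tracy–Widom fluctuations of the largest eigenvalue:
$$\lim_{s\to\infty}\ \sup_{N,\ i<j}\ s^4\,\mathbb P(|x_{ij}|>s)=0.\tag{T}$$
Define
$$K_N=\frac1{N^2}\sum_{i\ne j}\mathbb E\big[|x_{ij}|^4\,1_{|x_{ij}|\le\sqrt N}\big],\qquad Z_N=\frac{\Phi(M)-a_N-K_N/8}{s_N}.$$

**Theorem 1.** Let $W$ be a Wigner matrix satisfying (T), and assume (1). Then
$$Z_N\Rightarrow\mathcal N+\sqrt{3/\alpha}\;b_+\xi_\omega .$$

This contains both main theorems of [JKOP]. It removes third-moment matching, extends the triple point law to non-Gaussian disorder, and covers the intermediate range $N^{-1/3}\ll1-J\ll1$.

The term $K_N/8$ cannot be dropped in general. For example, if $\mathbb P(|x_{ij}|>s)\sim s^{-4}(\log s)^{-1/4}$, then $K_N\asymp L^{3/4}\gg s_N$.

**Theorem 2.** Let $W$ be a Wigner matrix whose variables $x_{ij}$, $i<j$, are copies of a fixed variable $x$. Assume (1).

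(a) If (T) fails, then $\limsup_N\mathbb P(\Phi(M)\ge N)>0$ and $Z_N$ is not tight. Hence the conclusion of Theorem 1 holds if and only if (T) holds. The uncorrected formula (2) holds if and only if (T) holds and $K_N=o(\sqrt L)$.

(b) If $s^4\,\mathbb P(|x|>s)\to\tau\in(0,\infty)$, then for every real $y$,
$$\mathbb P(Z_N\le y)\to e^{-\tau/2}\;\mathbb P\Big(\sqrt{1+3\tau/\alpha}\;\mathcal N+\sqrt{3/\alpha}\;b_+\xi_\omega\le y\Big).$$

So at the boundary of (T) the Gaussian variance increases, and mass $1-e^{-\tau/2}$ escapes to $+\infty$. The largest eigenvalue for such tails was studied in [Di].

The method has two further consequences.

**Theorem 3.** Let $W$ be a Wigner matrix satisfying (T), and let $J$ be as in (1).

(a) $N^{2/3}(\lambda_1(M)-2)\Rightarrow\xi_\omega$.

(b) For any sequence $\beta$ with $N^{1/3}(\beta-1)/\sqrt L\to\infty$, including fixed $\beta>1$,
$$\frac{2\,(\Phi(M)-a_N-K_N/8)}{N^{1/3}(\beta-1)}\Rightarrow\xi_\omega.$$

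For $J=0$, part (a) is the sufficiency half of [LY]. Critical spikes were treated in [FP] for Hermitian matrices with symmetric sub-Gaussian entries and constant $w$.

**Corollary 4.** Let $W$ be a real Wigner matrix satisfying (T), with $\sup_{N,\,i<j}\mathbb Ex_{ij}^4<\infty$. Let $\beta_N$ be bounded, let $a_N'$ be arbitrary, and let $s_N'\to\infty$. If
$$\frac1{s_N'}\Big(\log\sum_{\sigma\in\{\pm1\}^N}e^{\beta_N\sigma^{\mathsf T}A\sigma/2}-a_N'\Big)$$
has a limit law for $A=H$, then it has the same limit law for $A=W$.

For i.i.d. disorder with finite fourth moment, this removes the third-moment assumption from the critical-window limit theorems of [DH] and [CLSX].

### Method and quoted inputs

We use Lindeberg replacement, as in [Ch], with the interpolation of [KY]. Cancellation of third-order terms is familiar from Green function comparison. Here it follows from sign symmetry alone.

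We use no local law for $W$. Instead we cut off the test function by a quantity $U$, built from the resolvent at the saddle point, which controls its own derivatives. Smooth cutoffs in replacement arguments go back to [TV], and the saddle point acts as a soft spectral edge, as in [BSS].

Let $\mu_1\ge\dots\ge\mu_N$ be the eigenvalues of $H$, and let $m(z)=N^{-1}\operatorname{tr}(z-H)^{-1}$. We quote the following facts, all about Gaussian matrices.

**(G1)** [JKOP, Theorems 1.1 and 1.2]. For $W=H$, (2) holds when $J=0$, and when $J=1-\omega N^{-1/3}$ with $\omega\in\mathbb R$.

**(G2)** [BV, Theorem 1.5]. If $N^{1/3}(1-J)\to\omega\in(-\infty,\infty]$, then $N^{2/3}(\lambda_1(H+Jww^*)-2)\Rightarrow\xi_\omega$.

**(G3)** [JKOP, Lemmas 2.8 and 2.9]. We have
$$\sum_{k\ge2}\frac1{\mu_1-\mu_k}=N+O_P(N^{2/3}),\qquad\sum_{k\ge2}\frac1{(\mu_1-\mu_k)^2}=O_P(N^{4/3}).$$
For fixed $c>0$ and $z_c=2+c^2N^{-2/3}L$, we have $m(z_c)=1-(c+o_P(1))N^{-1/3}\sqrt L$.

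We also use Yamazato's theorem [Ya] that self-decomposable laws are unimodal. It applies to sums of independent gamma variables.

## 2. A deterministic formula for the free energy

For $z>\lambda_1(M)$ let
$$\psi_M(z)=\tfrac12\big[N\beta z-N-\log\det(\beta(z-M))\big].$$
This strictly convex function has a unique minimizer $\gamma$, which is smooth in $M$ by the implicit function theorem. Put
$$\Psi=\psi_M(\gamma),\qquad R=(\beta(\gamma-M))^{-1},\qquad V=\operatorname{tr}R^2.$$
Then $R\succ0$, $\operatorname{tr}R=N$, $N\le V\le N^2$ and $\|R\|\le\sqrt V$. Since $\psi_M(z)$ is jointly convex in $(z,M)$, $\Psi$ is convex in $M$.

**Lemma 5.** There is an absolute constant $C$ such that, for all $N\ge3$, all $\beta>0$ and all $M$,
$$\Big|\Phi-\Psi+\frac\alpha4\log\frac VN\Big|\le C.$$

*Proof.* Let $g$ be a centred Gaussian vector, real or circular complex, with covariance $R$. Let $p_R$ be the density of $\|g\|^2$. Up to a factor independent of $R$, the density of $g$ is $(\det R)^{-1/\alpha}e^{-g^*R^{-1}g/\alpha}$. Integrating over the sphere $\|g\|^2=N$ gives
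$$\Phi=\Psi+\frac\alpha2\log\frac{p_R(N)}{p_I(N)}.$$
Note that $\mathbb E\|g\|^2=N$. By scaling, it suffices to prove the following claim.

Let $T=\sum_kc_kT_k$ have at least three terms, where the $T_k$ are independent $\chi_1^2$ variables, $c_1\ge c_2\ge\dots>0$ and $\sum c_k^2=1$. Then its density $p$, which is continuous and unimodal, satisfies $p(\mathbb ET)\asymp1$.

*Lower bound.* The variable $Y=T-\mathbb ET$ has $\mathbb EY^2=2$ and $\mathbb EY^4\le60$. By Hölder's inequality, $\mathbb EY_+=\mathbb EY_-$ is bounded below. Also $\mathbb EY_+\le B\,\mathbb P(0<Y\le B)+2/B$, and likewise for $Y_-$. Taking $B$ large shows that $p$ exceeds a positive absolute constant somewhere on each side of $\mathbb ET$. Unimodality gives the same bound at $\mathbb ET$.

*Upper bound.* If $c_1\le1/4$, concavity of the logarithm bounds the modulus of the characteristic function:
$$\prod_k(1+4c_k^2t^2)^{-1/4}\le(1+t^2/4)^{-4}.$$
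Fourier inversion then bounds $p$.

Now let $c_1>1/4$, and let $x_0$ be a mode of $p$. The size-biased $\chi^2_1$ law is $\chi^2_3$, so $xp(x)=\sum_kc_k\,\mathbb Ep(x-c_k\chi_2^2)$. The first summand is at most $1/2$, because $c_1\chi_2^2$ has density at most $1/(2c_1)$. Hence
$$x_0p(x_0)\le\tfrac12+(\mathbb ET-c_1)p(x_0).$$
If $x_0\ge\mathbb ET-c_1/2$, this gives $p(x_0)\le4$. Otherwise unimodality gives $p(\mathbb ET)\le1/(\mathbb ET-x_0)\le8$. ∎

## 3. Replacement without third-moment matching

For Theorem 2(b) we need a slightly larger class of matrices. Call $W=(x_{ij}/\sqrt N)$ *admissible*, with parameter $\Lambda=\Lambda_N\in[1,L]$, if its entries are independent up to symmetry, its diagonal is as for a Wigner matrix, and the following hold uniformly in $i<j$:

- $|\mathbb Ex_{ij}|\le C/N$, and the second moments of $(\operatorname{Re}x_{ij},\operatorname{Im}x_{ij})$ differ from the Gaussian ones by at most $C\Lambda/N$;
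- $\mathbb E[|x_{ij}|^41_{|x_{ij}|\le\sqrt N}]\le C\Lambda$;
- $\mathbb P(|x_{ij}|>s)\le Cs^{-4}$ for all $s>0$, and $\mathbb P(|x_{ij}|>\varepsilon\sqrt N)=o(N^{-2})$ for each $\varepsilon>0$.

The off-diagonal third absolute moments are then bounded. A Wigner matrix satisfying (T) is admissible with $\Lambda=L$.

To allow a localized $w$, we introduce weights:
$$S=N^{1/5},\qquad\rho_i=(1+S^2|w_i|^2)^{1/2},\qquad\mathcal B=\{i:S|w_i|>1\}.$$
They satisfy
$$\sum_i(\rho_i^4-1)\le3N^{4/5},\qquad\sum_{i\in\mathcal B}\rho_i^4\le4N^{4/5},\qquad\sum_{i\in\mathcal B}\rho_i^3\le3N^{3/5}.\tag{3}$$
On pairs $(A,v)$, with $A$ self-adjoint and $\|v\|\le1$, use the coordinates
$$\zeta_{ij}=\rho_i\rho_jA_{ij},\qquad\zeta_{i0}=S\rho_iv_i.$$
The weights are determined by $w$ and do not vary with $v$. In Sections 3 and 4, derivatives are taken in the real and imaginary parts of these coordinates.

**Lemma 6.** Let $W$ be admissible, and let $\Gamma=\Gamma_N(A,v)$ be smooth. Assume:

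(a) $\Gamma(DAD,Dv)=\Gamma(A,v)$ for every diagonal matrix $D$ with entries $\pm1$.

(b) $\Gamma$ and all its derivatives of order at most $9$ are bounded by $C$.

(c) At $v=w$, each derivative of order $2$ or $4$ in a single coordinate $\zeta_{ij}$, $1\le i\le j\le N$, is bounded by $C(\eta_i+\eta_j+|A_{ij}|)$. Here $\eta_i=\eta_i(A)\ge0$ and $\sum_i\rho_i^4\eta_i\le N\varepsilon_N$, with deterministic $\varepsilon_N$ such that $\Lambda\varepsilon_N\to0$.

Then $\mathbb E\Gamma(W,w)-\mathbb E\Gamma(H,w)\to0$.

*Proof.* Let $W^t$ take each entry independently from $W$ with probability $t$, and from $H$ otherwise. These matrices are admissible uniformly in $t$. We have
$$\frac d{dt}\mathbb E\Gamma(W^t,w)=\sum_{i\le j}\Delta_{ij},$$
where $\Delta_{ij}$ is the difference between the expectations obtained by drawing entry $(i,j)$ from $W$ and from $H$. We show that the sum is $o(1)$, uniformly in $t$.

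Write $\zeta_{ij}=\ell_{ij}x_{ij}$, where $\ell_{ij}=\rho_i\rho_j/\sqrt N\in[N^{-1/2},2N^{-1/10}]$. By (3), $\sum_{i,j}\ell_{ij}^4\le C$ and $\sum_i\ell_{ii}^2\le C$.

For $i<j$, expand $\Gamma$ to order four in $\zeta_{ij}$ about $0$, keeping the fourth-order term only when $|\zeta_{ij}|\le1$. The remainder is at most $C\mathsf r(|\zeta_{ij}|)$, where $\mathsf r(s)=\min(s^5,s^3)$.

*Remainders.* We have
$$\mathbb E\,\mathsf r(\ell|x|)=\int_0^\infty\mathsf r'(s)\,\mathbb P(\ell|x|>s)\,ds,\qquad\int_0^\infty\mathsf r'(s)s^{-4}\,ds<\infty.$$
So each expected remainder is $O(\ell_{ij}^4)$. If $i,j\notin\mathcal B$, then $\ell_{ij}\le2/\sqrt N$, and dominated convergence improves this to $o(\ell_{ij}^4)$, uniformly. By (3) the total is $o(1)$.

*Orders two and four.* The differences of the relevant moments of $\zeta_{ij}$ are $O(\Lambda\ell_{ij}^4)$. By (b), a derivative at $\zeta_{ij}=0$ differs from its value at $W^t$ by $O(|\zeta_{ij}|)$. By (c), its expected modulus is therefore at most
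$$C\big(\mathbb E\eta_i(W^t)+\mathbb E\eta_j(W^t)+N^{-1/10}\big).$$
The total is $O(\Lambda\varepsilon_N+\Lambda N^{-1/10})=o(1)$.

*Diagonal entries.* Expand to order two. The linear terms have mean zero. The quadratic terms sum to $O(\varepsilon_N+N^{-1/10})$, as above. By uniform integrability, the remainders are $O(\mathbb E\min(\zeta_{ii}^2,|\zeta_{ii}|^3))=o(\ell_{ii}^2)$.

*Orders one and three.* The relevant moments of $\zeta_{ij}$ are $O(\ell_{ij}^3)$. Let $P$ be a derivative of $\Gamma$ of order one or three in $\zeta_{ij}$, evaluated at $\zeta_{ij}=0$.

Let $\nu_i$ be the law of the row $(\zeta_{ik})_{k\in\{0,\dots,N\}\setminus\{i,j\}}$, and let $\check\nu_i$ be the law of its negative. Define $\nu_j,\check\nu_j$ likewise. The two rows consist of disjoint sets of independent variables. By (a), $P$ changes sign when either row is negated. Hence, conditionally on all other coordinates,
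$$4\,\mathbb EP=\iint P\;d(\nu_i-\check\nu_i)\,d(\nu_j-\check\nu_j).$$

Suppose that a function $G$ of row $i$ and its derivatives up to order three are bounded by $1$. Negate the coordinates one at a time. For $k\ge1$, the even Taylor terms in $\zeta_{ik}$ cancel, so that step costs $O(|\mathbb E\zeta_{ik}|+\mathbb E|\zeta_{ik}|^3)=O(\ell_{ik}^3)$. The deterministic coordinate $\zeta_{i0}$ costs $O(|\zeta_{i0}|)$. Thus
$$\Big|\int G\,d(\nu_i-\check\nu_i)\Big|\le C\theta_i,\qquad\theta_i=\min\Big\{1,\ S\rho_i|w_i|+\sum_k\ell_{ik}^3\Big\}.$$
Apply this in row $j$ to $P$ and to its derivatives in row $i$, and then apply it in row $i$. This uses at most nine derivatives of $\Gamma$ and gives $|\mathbb EP|\le C\theta_i\theta_j$.

For $i\notin\mathcal B$ we have $\rho_i^3\theta_i\le C(S|w_i|+N^{-1/2})$. Together with (3) and $\sum|w_i|\le\sqrt N$, this gives $\sum_i\rho_i^3\theta_i\le CN^{7/10}$. The odd orders therefore contribute at most
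$$CN^{-3/2}\Big(\sum_i\rho_i^3\theta_i\Big)^2\le CN^{-1/10}.\qquad∎$$

**Proof of Corollary 4.** The Ising log-partition function is invariant under $A\mapsto DAD$. Its derivatives are bounded multiples of joint cumulants of $\pm1$-valued variables, so they are bounded. Apply Lemma 6 to a smooth compactly supported function of the normalized free energy, with any $w$, $\Lambda=1$ and $\eta_i=1/s_N'$. ∎

## 4. A cutoff that controls its own derivatives

In this section $M=A+Jvv^*$. We use only that $J=O(1)$ and $\beta=1+O(1/S)$.

Put $f_0=v/S$ and $f_i=e_i/\rho_i$ for $1\le i\le N$. For $0\le l,m\le N$ define
$$g^{(n)}_{lm}=V^{-n/2}f_l^*R^{n+1}f_m\quad(n\ge0),\qquad t_n=V^{-n/2}\operatorname{tr}R^n\quad(n\ge2),$$
$$u_{lm}=f_l^*(R-I)f_m,\qquad q_l=g^{(1)}_{ll}.$$
The cutoff variable is
$$U=\sum_{l=0}^N\delta_l^{32},\qquad\text{where}\quad\delta_l=\Big(q_l^{16}+\sum_{m=0}^N|u_{lm}|^{32}\Big)^{1/32}.$$
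It is a smooth function of $(A,v)$. The bound $\|R\|\le\sqrt V$ and the Cauchy–Schwarz inequality give
$$0\le t_n\le1,\qquad|u_{lm}|\le\min(\delta_l,\delta_m),\qquad|g^{(n)}_{lm}|\le\delta_l\delta_m\quad(n\ge1).\tag{4}$$
In particular, all $g^{(n)}_{lm}$ are bounded on $\{U\le2\}$.

Next we isolate the non-universal part of the free energy. Fix smooth compactly supported functions $\varphi$ and $\varphi_0$, with $\varphi$ depending only on $|h|$, such that for $|h|\le1/2$,
$$\varphi(h)=-\tfrac12\log(1-|h|^2),\qquad\varphi_0(h)=-\tfrac12\log(1-h).$$
Define
$$Q=\sum_{i<j}\varphi(A_{ij})+\sum_i\varphi_0(A_{ii}),\qquad X=\Psi-Q-\frac\alpha4\log\frac VN.$$
By Lemma 5,
$$\Phi=X+Q+O(1).\tag{5}$$
Each of $U,X,V,t_3,\gamma$ is invariant under $(A,v)\mapsto(DAD,Dv)$.

**Lemma 7.** Let $Y$ be one of $U$, $X$, $\log V$, $t_3$. On $\{U\le2\}$:

(i) all derivatives of $Y$ of orders $1$ to $9$ are $O(1)$;

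(ii) for $1\le i\le j\le N$, all derivatives of $Y$ of orders $1$ to $4$ in $\zeta_{ij}$ alone are $O(\delta_i+\delta_j+S^{-1}+|A_{ij}|)$.

The same bounds hold for $Y=N^{2/3}\gamma$ on $\{U\le2,\ V\ge N^{4/3}\}$.

*Proof.* Differentiate in the direction $\dot M=E$, using the constraint $\operatorname{tr}R=N$:
$$\dot\gamma=\operatorname{tr}(R^2E)/V,\qquad\dot R=\beta(RER-\dot\gamma R^2),\qquad\dot\Psi=\tfrac\beta2\operatorname{tr}(RE).$$
Extend these formulas linearly in $E$, and write $D_{ac}$ for the direction $E=f_af_c^*$. This gives a closed system:
$$\begin{aligned}
D_{ac}\Psi&=\tfrac\beta2g^{(0)}_{ca},\qquad D_{ac}\gamma=V^{-1/2}g^{(1)}_{ca},\qquad D_{ac}\log V=2\beta\big(g^{(2)}_{ca}-g^{(1)}_{ca}t_3\big),\\
D_{ac}t_n&=n\beta\big(g^{(n)}_{ca}-g^{(1)}_{ca}t_{n+1}\big)-\tfrac n2t_nD_{ac}\log V,\\
D_{ac}g^{(n)}_{lm}&=\beta\sum_{r=0}^ng^{(r)}_{la}g^{(n-r)}_{cm}-(n+1)\beta g^{(1)}_{ca}g^{(n+1)}_{lm}-\tfrac n2g^{(n)}_{lm}D_{ac}\log V.
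\end{aligned}\tag{6}$$
A first derivative in $\zeta_{ij}$ is a bounded linear combination of $D_{ij}$ and $D_{ji}$. A first derivative in $\zeta_{i0}$ is a bounded linear combination of $D_{i0}$ and $D_{0i}$, plus terms from differentiating $f_0$. Those terms replace $f_0$ by $f_i$ times a constant of modulus $S^{-2}$.

*Proof of (i).* By (6), each derivative of $\Psi$, $\log V$, $t_n$ or $g^{(n)}_{lm}$ is a polynomial in the $g$'s and $t$'s, with boundedly many terms and bounded coefficients. So is $\sqrt V$ times each derivative of $\gamma$. The derivatives of $Q$ are bounded. By (4), this proves (i) except for $U$.

Fix a derivative of order between $1$ and $9$. Let $\mathcal I$ consist of $0$ and the indices of the coordinates being differentiated. Put
$$d_l=\delta_l+|f_l^*f_0|+1_{l\in\mathcal I}.$$
Then $\|d\|_{\ell^{32}}\le C$, and $|g^{(r)}_{la}|\le Cd_l$ for all $a\in\mathcal I$ and $r\ge0$. Induction using (6) shows the following about every monomial in a derivative of $g^{(n)}_{lm}$.

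- If $l,m\notin\mathcal I$, it contains either a factor $g^{(r)}_{lm}$ with $r\ge1$, or a product $g^{(r)}_{la}g^{(r')}_{cm}$ with $a,c\in\mathcal I$.
- If $l\notin\mathcal I$ and $m\in\mathcal I$, it contains a factor $g^{(r)}_{la}$ with $a\in\mathcal I$. The opposite case is symmetric.

Derivatives of $f_l^*f_m$ vanish unless $l,m\in\mathcal I$. Hence the derivatives of $u_{lm}$ are $O(d_ld_m)$, and those of $q_l$ are $O(d_l^2)$. The derivative of $U$ is therefore at most
$$C\sum_{k=1}^9\Big(\sum_{l,m}|u_{lm}|^{32-k}(d_ld_m)^k+\sum_lq_l^{16-k}d_l^{2k}\Big),\tag{7}$$
which is $O(1)$ by Hölder's inequality.

*Proof of (ii).* Put $\eta=\delta_i+\delta_j+S^{-1}$. Only $D_{ac}$ with $a,c\in\{i,j\}$ occur now. Call $g^{(r)}_{ac}$ a *small factor* if $r\ge1$ and $a,c\in\{i,j\}$. By (4) a small factor is $O(\eta)$. By (6), every monomial in a derivative of a small factor again contains a small factor. This proves (ii) for $\log V$, $t_3$ and $N^{2/3}\gamma$.

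Consider $U$. A summand $|u_{lm}|^{32}$ or $q_l^{16}$ with all indices in $\{i,j\}$ keeps an undifferentiated factor, so it contributes $O(\eta)$. For $l\notin\{i,j\}$ put
$$d_l'=\eta\delta_l+|g^{(0)}_{li}|+|g^{(0)}_{lj}|.$$
The definition of $\delta_i,\delta_j$ and the bound $\|f_0\|\le S^{-1}$ give $\|d'\|_{\ell^{32}}\le C\eta$.

Each monomial in a derivative of $g^{(n)}_{lm}$ contains either a small factor times some $g^{(r)}_{lm}$ with $r\ge1$, or a product $g^{(r)}_{la}g^{(r')}_{cm}$ with $a,c\in\{i,j\}$. So it is $O(d_l'd_m)$ if $l\notin\{i,j\}$, and $O(d_ld_m')$ if $m\notin\{i,j\}$. Hölder's inequality, as in (7), bounds the contribution of all the remaining summands by $C\eta$.

Finally consider $\Psi-Q$. Modulo monomials containing a small factor, (6) reduces to
$$D_{ac}\Psi=\tfrac\beta2g^{(0)}_{ca},\qquad D_{ac}g^{(0)}_{lm}=\beta g^{(0)}_{la}g^{(0)}_{cm}.$$
For $\beta=1$, these are the differentiation rules for $-\frac12\log\det(I-E)$ and $f_l^*(I-E)^{-1}f_m$ as functions of $E$. We have $\beta=1+O(\eta)$, and $g^{(0)}_{ac}=f_a^*f_c+O(\eta)$ for $a,c\in\{i,j\}$. So, up to $O(\eta)$, the derivatives of $\Psi$ equal those of $-\frac12\log\det(I-E)$ at $E=0$.

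When only the entry $E_{ij}=h$ and its mirror image are nonzero, this function equals $\varphi(h)$ near $0$, or $\varphi_0(h)$ if $i=j$. The derivatives of $Q$ are those of the same function at $h=A_{ij}$. The difference is $O(\eta+|A_{ij}|)$. ∎

## 5. The Gaussian model

We use two standard moment bounds. If $\mathsf u$ is uniform on the unit sphere of an $n$-dimensional space, $B$ is self-adjoint and $y$ is a vector, then
$$\|\mathsf u^*B\mathsf u-\operatorname{tr}B/n\|_{L^p}\le C_p\|B\|_{\rm HS}/n,\qquad\|\mathsf u^*y\|_{L^p}\le C_p\|y\|/\sqrt n.\tag{8}$$

**Lemma 8.** Assume (1), and take $(A,v)=(H,w)$.

(a) Whp, $N^{4/3}L^{-3}\le V\le N^{4/3}L^2$.

(b) If $b>0$, then $V/N^{4/3}\to\infty$ in probability, and whp $t_3\ge1/6$.

(c) The convergence (2) holds.

(d) $U\to0$ in probability.

*Proof.* (a) Put $y=\gamma-\lambda_1$. We have $N\beta=\sum_k(\gamma-\lambda_k)^{-1}$ and $\beta^2V=\sum_k(\gamma-\lambda_k)^{-2}$. The interlacing $\mu_k\le\lambda_k\le\mu_{k-1}$ and (G3) give
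$$y^{-2}\le\beta^2V\le2y^{-2}+O_P(N^{4/3}),\qquad N\beta\le2y^{-1}+N+O_P(N^{2/3}).\tag{9}$$
They also give
$$N\beta\ge y^{-1}+\sum_{k\ge2}\frac1{\gamma-\mu_k}\ge y^{-1}+N-O_P(N^{2/3})-(\gamma-\mu_1)\,O_P(N^{4/3}).$$
On the event $y\le N^{-2/3}$, (G2) gives $\gamma-\mu_1=O_P(N^{-2/3})$. Hence $y^{-1}=O_P(N^{2/3}\sqrt L)$ in all cases.

Now take $c=|b|+1$. By interlacing, (G2) and (G3), whp
$$N^{-1}\operatorname{tr}(z_c-M)^{-1}\le m(z_c)+\frac1{N(z_c-\lambda_1)}<\beta.$$
So whp $\gamma<z_c$, and $y=O_P(N^{-2/3}L)$. With (9), this proves (a).

(b) By (9), $y^{-1}\ge\frac b2N^{2/3}\sqrt L-O_P(N^{2/3})$. Hence $V/N^{4/3}\to\infty$, and whp $\beta^2V\le3y^{-2}$. On that event $t_3\ge(\beta y\sqrt V)^{-3}\ge3^{-3/2}>1/6$.

(c) Suppose first that $\omega<\infty$. Since $\Phi$ is increasing in $J$, it lies between its values at $J=1-(\omega\pm\varepsilon)N^{-1/3}$ for large $N$. The law of $\xi_\omega$ is weakly continuous in $\omega$, by (G2) and a diagonal argument. So (G1) gives the claim.

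Suppose that $\omega=\infty$. By (a), Lemma 5 and (G1) for $J=0$, it suffices to show that
$$\Psi(M)-\Psi(H)=-\tfrac12\log(1-J)+o_P(\sqrt L).\tag{10}$$
Let $G(z)=w^*(z-H)^{-1}w$. For $z>\mu_1$, we have $z>\lambda_1$ exactly when $JG(z)<1$, and then
$$\psi_M(z)=\psi_H(z)-\tfrac12\log(1-JG(z)).$$
Suppose $z$ depends only on the eigenvalues of $H$, and whp $z\ge\mu_1+\varepsilon N^{-2/3}$ for a fixed $\varepsilon>0$. Then rotation invariance, (8) and (G3) give
$$G(z)=m(z)+O_P(N^{-1/3}),\qquad m(z)\le1+O_P(N^{-1/3}).\tag{11}$$

For the lower bound in (10), note that whp $G(\gamma)\ge G(z_c)=1-O_P(N^{-1/3}\sqrt L)$. Thus $1-JG(\gamma)\le(1-J)\,O_P(\sqrt L)$. Since $\psi_H(\gamma)\ge\Psi(H)$, we obtain
$$\Psi(M)\ge\Psi(H)-\tfrac12\log(1-J)-O_P(\log L).$$

For the upper bound, take $z=\gamma(H)+\varepsilon N^{-2/3}$. Whp $z\le z_{c+1}$, so $\psi_H'(z)=\frac N2(\beta-m(z))\le CN^{2/3}\sqrt L$. By convexity, $\psi_H(z)\le\Psi(H)+C\varepsilon\sqrt L$. By (11), whp $1-JG(z)\ge(1-J)/2$. Therefore, whp,
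$$\Psi(M)\le\psi_M(z)\le\Psi(H)-\tfrac12\log(1-J)+C\varepsilon\sqrt L+1.$$
Since $\varepsilon$ is arbitrary, (10) follows.

(d) The function $\Psi$ is convex in $J$, with derivative $\frac\beta2w^*Rw$. Choose a constant $C_0$ with $J\le1+C_0N^{-1/3}$. By (G1) and Lemma 5, $\Psi=NF(\beta)+O_P(L)$ at both couplings $1+C_0N^{-1/3}$ and $1+(C_0+1)N^{-1/3}$. Hence $w^*Rw=O_P(N^{1/3}L)$. Together with (a), this gives
$$\varepsilon_*:=\frac{1+w^*Rw}{S^2}+\frac{\sqrt V}N=O_P(N^{-1/15}L).$$

Let $O$ be an independent Haar orthogonal or unitary matrix fixing $w$. Replacing $R$ by $O^*RO$ does not change the law of $U$. Condition on $R$ and write $Of_l=c_lw+f_l'$. Here $|c_l|\le S^{-1}$, and $f_l'$ is uniform on a sphere of radius at most $1$ in $w^\perp$.

We bound the three kinds of terms in $u_{lm}$:

- $|\bar c_lc_m(w^*Rw-1)|\le\varepsilon_*$.
- By (8) and $\|Rw\|^2\le\sqrt V\,w^*Rw$, the cross terms have $L^{32}$ norm $O(\varepsilon_*)$.
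- The compression of $R$ to $w^\perp$ has trace $N-w^*Rw=N+O(\sqrt V)$. By (8) and polarization, $f_l'^*(R-I)f_m'$ has $L^{32}$ norm $O(\sqrt V/N)$.

The matrix $B=R^2/\sqrt V$ satisfies $0\preceq B\preceq R$ and $\|B\|_{\rm HS}\le\operatorname{tr}B=\sqrt V$. So $q_l\le2S^{-2}w^*Rw+2f_l'^*Bf_l'$ has $L^{16}$ norm $O(\varepsilon_*)$.

The conditional expectation of $U$ is thus at most $C(N^2\varepsilon_*^{32}+N\varepsilon_*^{16})$, which tends to zero in probability. ∎

## 6. Proofs of Theorems 1 and 3

Write $\mathbf Y(A)=(X,\log V,t_3,N^{2/3}\gamma)$, evaluated at $(A,w)$.

**Proposition 9.** Assume (1), and let $W$ be admissible. Then whp $U(W,w)\le2$.

Moreover, let $\Theta_N:\mathbb R^4\to\mathbb R$ be smooth, with derivatives of orders $0$ to $9$ bounded uniformly in $N$. Assume that $\Theta_N$ either does not depend on its last argument, or vanishes when its second argument is below $\frac43L$. Then
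$$\mathbb E\Theta_N(\mathbf Y(W))-\mathbb E\Theta_N(\mathbf Y(H))\to0.$$

*Proof.* Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. By Lemma 7 and the chain rule, $\Gamma=\Theta_N(\mathbf Y)\chi(U)$ satisfies the hypotheses of Lemma 6 with
$$\eta_i=\delta_i1_{U\le2}+S^{-1}.$$
Indeed, Hölder's inequality and (3) give $\sum_i\rho_i^4\eta_i\le CN^{31/32}$.

First take $\Theta_N=1$. Lemmas 6 and 8(d) give $\mathbb E\chi(U(W,w))\to1$. This proves the first claim. It also shows that, for general $\Theta_N$, removing the factor $\chi(U)$ changes both expectations by $o(1)$. ∎

**Proof of Theorem 1.** For all $h$,
$$\varphi(h)=\tfrac12|h|^2+\tfrac14|h|^41_{|h|\le1}+O(\mathsf r(|h|)),\qquad\varphi(h)^2\le C\min(|h|^4,1).$$
Also $\varphi_0(h)=h/2+O(h^2)$ and $|\varphi_0(h)|\le C|h|$. As in Lemma 6, $\sum_{i<j}\mathbb E\,\mathsf r(|W_{ij}|)=O(1)$. Therefore
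$$\mathbb EQ(W)=\frac N4+\frac{K_N}8+O(1),\qquad\operatorname{Var}Q(W)\le C(1+K_N).$$
Under (T), $K_N\le\int_0^{\sqrt N}4s^3\max_{i<j}\mathbb P(|x_{ij}|>s)\,ds=o(L)$. So
$$Q(W)=\frac N4+\frac{K_N}8+o_P(s_N),\qquad Q(H)=\frac N4+O_P(1).\tag{12}$$
By (5), (12) and Lemma 8(c), the convergence
$$\bar X:=\frac{X+N/4-a_N}{s_N}\Rightarrow\Xi:=\mathcal N+\sqrt{3/\alpha}\;b_+\xi_\omega\tag{13}$$
holds for $H$. By Proposition 9 it holds for every admissible $W$. Finally, (5) and (12) give $Z_N=\bar X+o_P(1)$. ∎

**Proof of Theorem 3.** (a) Work at $\beta_1=1+N^{-1/3}\sqrt L$. By Lemma 8(b) and Proposition 9, for both $H$ and $W$ we have $V/N^{4/3}\to\infty$ in probability, and whp $t_3\ge1/7$. Since
$$t_3\le\frac{\|R\|}{\sqrt V}=\frac1{\beta_1(\gamma-\lambda_1)\sqrt V},$$
it follows that $\gamma-\lambda_1=o_P(N^{-2/3})$ for both matrices. Apply Proposition 9 to a smooth test function of $N^{2/3}(\gamma-2)$, multiplied by a smooth cutoff in $\log V-\frac43L$. The claim then follows from (G2).

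(b) For $\beta\ge1$ we have $\partial_\beta(\Psi-NF(\beta))=\frac N2(\gamma-2)$. For $\beta\ge\beta_1$ we have $\lambda_1<\gamma(\beta)\le\gamma(\beta_1)$. So, between $\beta_1$ and $\beta$, the quantity $\Psi-NF$ changes by
$$\tfrac12N^{1/3}(\beta-\beta_1)\big(N^{2/3}(\lambda_1-2)+o_P(1)\big).$$

The vector $((\gamma-\lambda_k)^{-1})_k$ increases coordinatewise with $\beta$. Its $\ell^1$ norm is $N\beta$ and its $\ell^2$ norm is $\beta\sqrt V$. Hence $\beta\sqrt V$ increases, by at most $N(\beta-\beta_1)$. Since whp $V(\beta_1)\ge N^{4/3}$, the change in $\log V$ is whp $O(\log(N^{1/3}(\beta-1)))$.

At $\beta_1$, Theorem 1 gives $\Phi-a_N-K_N/8=O_P(\sqrt L)$. Lemma 5 and part (a) finish the proof. ∎

## 7. Proof of Theorem 2

### Part (a)

Suppose that $s_k^4\,\mathbb P(|x|>s_k)\ge c>0$ with $s_k\to\infty$. Along $N=\lfloor s_k^2/36\rfloor$, the event $\max_{i<j}|W_{ij}|>6$ has probability bounded below.

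Whp $\max_i|W_{ii}|\le1$. On both events, a $2\times2$ minor shows that $\gamma>\lambda_1(M)\ge5$. Also $\bar\lambda=N^{-1}\operatorname{tr}M\to0$ in probability. Jensen's inequality then gives
$$2\Psi/N\ge\beta\gamma-1-\log(\beta(\gamma-\bar\lambda))\ge4-\log5-o_P(1).$$
Since $4-\log5>2$ and $\Phi=\Psi+O(L)$, we get $\limsup\mathbb P(\Phi\ge N)>0$.

Finite variance implies $K_N=o(N)$, and $a_N\sim N/4$. So neither $Z_N$ nor the left side of (2) is tight. The two equivalences now follow from Theorem 1. ∎

### Part (b)

Here $K_N\sim2\tau L$. Put $\vartheta=1/\log L$. Let $W'$ have the diagonal of $W$, and independent off-diagonal entries distributed as $x/\sqrt N$ conditioned on $|x|\le\vartheta\sqrt N$.

Mark each pair $i<j$ independently with probability $\mathbb P(|x|>\vartheta\sqrt N)\sim\tau\vartheta^{-4}N^{-2}$. Replace each marked entry by an independent sample conditioned on $|x|>\vartheta\sqrt N$. This realizes $W$ as $W'+E$.

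Let $\mathcal M$ be the largest modulus of a new entry. It is independent of $W'$, and
$$\mathbb P(\mathcal M\le s)\to e^{-\tau/(2s^4)}\qquad(s>0).\tag{14}$$
Put $M'=W'+Jww^*$ and $Z_N'=(\Phi(M')-a_N-K_N/8)/s_N$.

**Step 1: the limit of $Z_N'$.** Let $Q'=\sum_{i<j}\varphi(W'_{ij})$, so that $Q(W')=Q'+O_P(1)$. The expansion of $\varphi$ and the tail assumption give
$$\mathbb EQ'=\frac N4+\frac{K_N}8+O(\vartheta^{-2}),\qquad\operatorname{Var}Q'\sim\frac{K_N}8\sim\frac{3\tau}\alpha s_N^2.$$
The summands are independent and uniformly bounded. So $\bar Q=(Q'-\mathbb EQ')/s_N$ satisfies $\mathbb Ee^{t\bar Q}\to e^{3\tau t^2/(2\alpha)}$ for every real $t$.

Fix $t$ and tilt the law of $W'$ by $e^{t\bar Q}$. The entries stay independent. Each off-diagonal law is multiplied by a bounded density of the form $1+O((1+|x|^2)/N)$. The tilted $x_{ij}$ therefore have mean $O(1/N)$, and second moments within $O(L/N)$ of the Gaussian ones. They are bounded by $\vartheta\sqrt N$ and have tails $O(s^{-4})$.

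The tilted matrix is thus admissible with $\Lambda=L$, and (13) applies to it. For every bounded continuous $h>0$, this gives
$$\mathbb E\big[e^{t\bar Q}h(\bar X(W'))\big]\to e^{3\tau t^2/(2\alpha)}\,\mathbb Eh(\Xi).$$
Apply the continuity theorem for moment generating functions to the law of $\bar Q$ weighted by $h(\bar X)$. It shows that $(\bar X,\bar Q)$ converges to an independent pair. By (5),
$$Z_N'\Rightarrow\sqrt{1+3\tau/\alpha}\;\mathcal N+\sqrt{3/\alpha}\;b_+\xi_\omega.\tag{15}$$

**Step 2: the marked indices are typical.** From now on $R,V,\gamma,\delta_i$ refer to $M'$. By Lemma 8(a) and Proposition 9, whp $U\le2$ and $V\le N^{7/5}$. On that event, all but $O(N^{19/20})$ indices satisfy
$$\rho_i\le2,\qquad\delta_i\le N^{-1/64},\qquad(R^2)_{ii}\le N^{9/20}.\tag{16}$$
The marks are independent of $W'$. So whp there are at most $\vartheta^{-5}$ marked pairs, they are disjoint, and all their indices satisfy (16).

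We work on this event, and write $B_{\mathcal I}$ for the restriction of a matrix $B$ to the marked indices. By (4) and (16), for large $N$,
$$\|R_{\mathcal I}-I\|+V^{-1/2}\|(R^2)_{\mathcal I}\|\le N^{-1/100},\qquad\|E\|=\mathcal M+O(\vartheta).\tag{17}$$
Fix a small $\kappa>0$.

**Step 3: if $\mathcal M\le1-\kappa$, then $Z_N=Z_N'+o(1)$.** Consider $z$ in the interval $|z-\gamma|\le1/(2\beta\sqrt V)$, and put
$$R_z=(\beta(z-M'))^{-1}=R\,(I+\beta(z-\gamma)R)^{-1}.$$
Then $\frac23R\preceq R_z\preceq2R$ and $\pm(R_z-R)\preceq R^2/\sqrt V$. By (17), $(R_z)_{\mathcal I}=I+O(N^{-1/100})$.

Write $\beta(z-M)=R_z^{-1/2}(I-T)R_z^{-1/2}$, with $T=\beta R_z^{1/2}ER_z^{1/2}$. The nonzero eigenvalues of $T$ are those of
$$\beta(R_z)_{\mathcal I}^{1/2}E_{\mathcal I}(R_z)_{\mathcal I}^{1/2}=E_{\mathcal I}+O(N^{-1/100}).$$
Hence $\|T\|\le1-\kappa/2$ and $z>\lambda_1(M)$. Moreover, uniformly on the interval,
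$$\psi_M(z)=\psi_{M'}(z)-\tfrac12\log\det(I-E)+o(1).$$

We have $\psi_{M'}''(z)=\frac12\beta^2\operatorname{tr}R_z^2\ge\frac29\beta^2V$. So at both endpoints $\psi_{M'}$ exceeds its minimum by at least $1/36$. The minimizer of the convex function $\psi_M$ therefore lies in the interval.

It follows that $\Psi(M)=\Psi(M')+O_\kappa(\vartheta^{-5})$. At the new minimizer, $R(M)=R_z^{1/2}(I-T)^{-1}R_z^{1/2}$ lies between constant multiples of $R$, so $\log V$ changes by $O_\kappa(1)$. Lemma 5 gives $\Phi(M)-\Phi(M')=o(s_N)$.

**Step 4: if $1+\kappa\le\mathcal M\le1/\kappa$, then $Z_N-Z_N'\to\infty$.** Every $R'\succ0$ with trace $N$ satisfies
$$2\Psi(M)\ge\beta\operatorname{tr}(MR')+\log\det R'.$$
This is the inequality $\log\det(BR')\le\operatorname{tr}(BR')-N$ with $B=\beta(\gamma(M)-M)$.

Let $e$ be a unit eigenvector of $E$ with eigenvalue $\|E\|$, supported on one marked pair. Take $R'=c\,(R+L^2Ree^*R)$, with $c$ chosen so that the trace is $N$. By (16), $0\le1-c\le2L^2N^{-11/20}$. Using $\beta M'=\beta\gamma-R^{-1}$ and $\det R'\ge c^N\det R$, we get
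$$2\Psi(M)-2\Psi(M')\ge N(1-c+\log c)+\beta c\operatorname{tr}(ER)+cL^2\big(\beta e^*RERe-e^*Re\big).$$
The first term is $O(N(1-c)^2)=o(1)$. By (17) and $\operatorname{tr}E=0$, the second is $o(1)$ and the third is at least $(\kappa-o(1))L^2$. Since $\Phi=\Psi+O(L)$, the claim follows.

**Conclusion.** Recall that $\mathcal M$ is independent of $Z_N'$. Combine Steps 3 and 4 with (14) and (15), and let $\kappa\downarrow0$. This proves part (b). ∎
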